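# On the Impossibility of Accurate and Private Social Recommendations: One Edge Suffices

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

A recommendation computed from a social network can reveal the links behind it. Machanavajjhala, Korolova and Das Sarma state a general limit on hiding these links: on graphs of maximum degree $\alpha\log n$, an $\epsilon$-differentially private recommender of constant accuracy needs $\epsilon\ge(1/4-o(1))/\alpha$. We prove this theorem in a few lines, applying the definition of privacy to a single edge. The resulting bound is stronger, and is optimal up to an additive constant. An equally short argument covers algorithms that are accurate on just one given graph. There it improves the constant $1/4$ to $1/3$, which we show is best possible.

## 1. INTRODUCTION

Social networks suggest people and products to a user by looking at the connections around her. Many of those connections are confidential, and a good suggestion is evidence about them. An operator therefore needs to know how much quality it must give up to protect each link.

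Machanavajjhala, Korolova and Das Sarma [8, 9] studied this question for monotonic algorithms and for utility functions obeying two axioms. The first says that utility ignores the names of nodes. The second says that some $\beta=o(n/\log n)$ nodes carry a constant share of the utility. Their main result, Theorem 1 of both papers, is that when the maximum degree is $d_{\max}=\alpha\log n$, guaranteeing constant accuracy requires

$$\epsilon\ \ge\ \frac1\alpha\left(\frac14-o(1)\right).\tag{1}$$

Their proof splits the nodes at a utility threshold and bounds the probability of each group. It then promotes an unlikely node by rewiring up to $4d_{\max}$ edges, applies accuracy again in the new graph, and iterates privacy along the rewiring. Finally it tunes the threshold and counts the nodes above it.

We use none of these steps. We delete edges until one more deletion would make every utility zero. At that point the algorithm must still be accurate, yet it is one edge away from treating all nodes alike.

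**Contributions and Overview.**

- We prove that constant accuracy forces $\epsilon\ge\log(n/\beta)-O(1)$, which implies (1). The whole proof consists of Lemmas 1 and 2 and uses no outside result. (Section 4.1)

- That proof uses the worst-case definition of accuracy from [8]. When accuracy and concentration are assumed only on the given graph, we prove $\epsilon\ge(\log(n/\beta)-O(1))/(3d_{\max})$ by an argument of the same length. (Section 4.2)

- We give algorithms that match both bounds. They play no part in the lower bound proofs. (Section 5)

- We extend the arguments to non-monotonic algorithms and to approximate privacy. (Section 6)

## 2. RELATED WORK

The model and the theorem come from [8]. The published version [9] keeps the same argument, and Hammoud and Yu [5] apply the result to exposure notification. We know of no other proof. For constant accuracy, the argument of [8] establishes

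$$\epsilon\ \ge\ \frac{\log n-\log\beta-\log\log n-O(1)}{4d_{\max}}.\tag{2}$$

Its last step treats $\log\beta$ as $o(\log n)$, which requires $\beta=n^{o(1)}$. Each of our two lower bounds implies (2), and the first gives (1) over the whole stated range $\beta=o(n/\log n)$.

The original proof is a packing argument, in the sense of Hardt and Talwar [6]. Our first proof rests on a different and familiar idea: purely multiplicative guarantees conflict with privacy on inputs whose optimum is close to zero. Results in this spirit include the lower bounds of Gupta et al. [4] for minimum cut and of Farhadi et al. [3] for densest subgraph. Our observation is that a minimal subgraph supplies such an input for every utility function.

Our second proof isolates nodes, as the minimum cut bound of [4] does. Closest to it is [11, Section 2.1], which deletes the edges at one vertex of a planted clique to hide it among the isolated vertices. A general graph need not have isolated vertices, so we isolate a second node and average over its choice.

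The algorithm of Section 5.2 is a variant of the exponential mechanism of McSherry and Talwar [10]. It scores an output by the distance to an input for which that output is correct, as inverse sensitivity mechanisms do [1].

## 3. MODEL

We recall the model of [8], giving names to its constants. Logarithms are natural.

### 3.1 Social Recommendation Algorithm

The node set consists of a *target* $r$ and $n$ *candidates*. (Counting $r$ in $n$ would change only the $o(1)$ terms.) All graphs, including subgraphs, are simple and undirected and have this node set. Indices $i,j$ range over candidates.

In a graph $G$, recommending $i$ to $r$ has utility $u_i^G\ge0$. An algorithm makes this recommendation with probability $p_i^G$, where $\sum_i p_i^G\le1$. We write $u^G$ for the utility vector, and $u^G_{\max}$ and $p^G_{\max}$ for the largest utility and probability.

**DEFINITION 1 (ACCURACY).** *For $a>0$, an algorithm is $a$-accurate on $G$ if $\sum_i u_i^Gp_i^G\ge a\,u_{\max}^G$. It is $a$-accurate if this holds on every graph.*

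The parameter $a$ is the $1-\delta$ of [8, Definition 1], which likewise takes the worst case over all inputs. The condition is empty when $u^G=0$.

**DEFINITION 2 (MONOTONICITY).** *An algorithm is monotonic if $p_i^G\ge p_j^G$ whenever $u_i^G\ge u_j^G$.*

We need only the consequence that candidates of equal utility have equal probability.

### 3.2 Axioms on Utility Functions

For a permutation $h$ of the nodes that fixes $r$, let $G_h$ be the relabeled graph. We call it a *copy* of $G$.

**AXIOM 1 (EXCHANGEABILITY).** *For all $G$, $h$ and $i$, we have $u^{G_h}_{h(i)}=u_i^G$.*

Fix a constant $\kappa>0$. Utility is *concentrated on $G$* if some set $S$ of $\beta$ candidates has $\sum_{i\in S}u_i^G\ge\kappa\sum_i u_i^G$.

**AXIOM 2 (CONCENTRATION).** *Utility is concentrated on every graph.*

### 3.3 Differential privacy

**DEFINITION 3 ([2]).** *For $\epsilon\ge0$, an algorithm is $\epsilon$-differentially private if $p_i^G\le e^\epsilon p_i^{G'}$ for every $i$ and all graphs $G,G'$ that differ in one edge.*

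Summing over $i$ gives the usual formulation for sets of recommendations.

## 4. GENERAL LOWER BOUND

Throughout this section the utility function is exchangeable, and the algorithm is monotonic and $\epsilon$-differentially private.

The idea is easiest to see when $u_i$ counts the common neighbors of $i$ and $r$. Take the graph whose only edges are $\{r,x\}$ and $\{x,i\}$. Only $i$ has positive utility, so accuracy forces $p_i\ge a$. Delete either edge. Now all candidates tie, so $p_i\le1/n$. Hence $e^\epsilon\ge an$.

The next two lemmas do the same for an arbitrary utility function. Proofs of the lemmas are in the Appendix.

### 4.1 Worst-case accuracy

When utility is concentrated, an accurate algorithm must favor some candidate.

**LEMMA 1.** *If $u^G\neq0$, the algorithm is $a$-accurate on $G$, and utility is concentrated on $G$, then $p^G_{\max}\ge a\kappa/\beta$.*

On a minimal graph with nonzero utility, privacy prevents it from favoring any candidate by much.

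**LEMMA 2.** *If $u^G\ne0$, then $G$ has a subgraph $H$ with $u^H\neq0$ and $p^H_{\max}\le e^\epsilon/n$.*

Applying Lemma 1 to this $H$ gives $a\kappa/\beta\le e^\epsilon/n$. If $a$ is constant and $\beta=o(n)$, this forces $\epsilon\to\infty$, while the right side of (1) stays bounded for $\alpha=\Omega(1)$. We obtain the theorem of [8].

**THEOREM 1.** *Let the utility function satisfy Axioms 1 and 2, and let $u^G\ne0$. Every monotonic, $a$-accurate, $\epsilon$-differentially private algorithm has*

$$\epsilon\ \ge\ \log\frac{a\kappa n}{\beta}.\tag{3}$$

*In particular, let $\beta=o(n/\log n)$, or merely $\beta=o(n)$, and let $G$ have maximum degree $\alpha\log n$ with $\alpha=\Omega(1)$. Then constant accuracy requires $\epsilon\ge\frac1\alpha\left(\frac14-o(1)\right)$.*

One may also let $\alpha$ tend to zero. Then (3) gives (1) whenever $\alpha\log(n/\beta)\ge1/4-o(1)$, which includes every $d_{\max}\ge1$ if $\beta\le n^{3/4}$. When this condition fails, (1) is itself false, by Theorem 3 below.

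### 4.2 Accuracy on a single graph

The subgraph $H$ may be much sparser than any real network, and an operator might be content with accuracy on $G$ alone. For this setting we replace Lemma 2 with a bound on $G$ itself. It comes from the fact that any two candidates tie once both are isolated.

**LEMMA 3.** *If $G$ has maximum degree $d_{\max}$, then $p^G_{\max}\le e^{3\epsilon d_{\max}}/n$.*

Together with Lemma 1 this gives $a\kappa/\beta\le e^{3\epsilon d_{\max}}/n$, that is:

**THEOREM 2.** *Let $G$ have maximum degree $d_{\max}\ge1$ and $u^G\ne0$. If the algorithm is $a$-accurate on $G$ and utility is concentrated on $G$, then*

$$\epsilon\ \ge\ \frac1{3d_{\max}}\log\frac{a\kappa n}{\beta}.\tag{4}$$

For constant $a$ and $\beta=n^{o(1)}$, this is (1) with $1/3$ in place of $1/4$. It gives (1) itself for all $\beta\le n^{1/4+o(1)}$, with no restriction on $\alpha$.

## 5. PRIVACY-PRESERVING ALGORITHMS THAT MATCH THE BOUNDS

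The short proofs lose essentially nothing. We describe a matching example for each and verify both in the Appendix.

### 5.1 Worst-case accuracy

**DEFINITION 4.** *If exactly $\beta$ candidates are non-isolated, give them utility $1$ and the others utility $0$, and let $p_i=\frac{u_i}{2\beta}+\frac1{2n}$. On all other graphs, let $u_i=0$ and $p_i=1/n$.*

This is an instance of the linear smoothing of [8].

**THEOREM 3.** *Let $1\le d<\beta\le n$. This utility function satisfies both axioms with $\kappa=1$, and is nonzero on some graph of maximum degree $d$. The algorithm is monotonic, $\frac12$-accurate and $\log(2n/\beta)$-differentially private.*

Thus (3) is tight up to an additive constant.

### 5.2 Accuracy on a single graph

Let $d\ge2$ and $6d^2\le\beta\le n/2$, where $2d$ divides $\beta$ and $d+1$ divides $n-\beta$. Define $G$ as follows. The target is isolated, $\beta$ *special* candidates form disjoint complete bipartite graphs $K_{d,d}$, and the remaining candidates form disjoint cliques $K_{d+1}$. Put

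$$T=3(d-1),\qquad \epsilon=\frac{\log(n/\beta)}{T}.$$

**DEFINITION 5.** *Let $s_i^H$ be the least number of edge changes that turn $H$ into a copy of $G$ in which $i$ is special. Set*

$$u_i^H=\max(0,\,T-s_i^H),\qquad w_i^H=\frac{e^{\epsilon u_i^H}}{6n},\qquad p_i^H=w_i^H+\frac{1-\sum_j w_j^H}{n}.$$

**THEOREM 4.** *This utility function satisfies both axioms with $\kappa=\frac12$. The algorithm is monotonic, $\epsilon$-differentially private, and $\frac16$-accurate on every copy of $G$.*

So as $d$ grows, both the constant $3$ and the term $\log(n/\beta)$ in (4) are optimal. In particular, the single-graph version of (1) fails for $\beta=n^{\theta+o(1)}$ with any fixed $\theta>1/4$. A proof of (1) for all $\beta=o(n/\log n)$ must therefore use accuracy on graphs other than copies of $G$, as ours does.

## 6. EXTENSIONS AND FUTURE WORK

### 6.1 Non-monotonic algorithms

We use the standard device of symmetrization. Given any $\epsilon$-differentially private algorithm, define $\bar p_i^G=\mathbb E_h\big[p_{h(i)}^{G_h}\big]$, where $h$ is a uniformly random permutation fixing $r$. Averaging preserves privacy. By exchangeability, $\bar p$ is $a$-accurate on $G$ whenever $p$ is $a$-accurate on all copies of $G$.

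If $g$ is an automorphism of $G$ fixing $r$, replacing $h$ by $h\circ g$ shows that $\bar p^G_{g(i)}=\bar p^G_i$. This is the only equality of probabilities that Lemma 3 needs. So Theorem 2 holds without monotonicity, provided accuracy holds on all copies of $G$.

The version [9] defines monotonicity with strict inequalities, and has the algorithm read only the utility vector. For such an algorithm, if all candidates tie in $H'$, then all copies of $H'$ present the same input. Hence $\bar p_i^{H'}=\mathbb E_h\big[p^{H'}_{h(i)}\big]\le1/n$, which is all that Lemma 2 needs from monotonicity. So Theorem 1 also holds in the model of [9].

### 6.2 Approximate privacy

Under $(\epsilon,\delta)$-differential privacy, the inequality in Definition 3 gains an additive $\delta$. Lemma 2 uses that inequality once, so for $\delta<a\kappa/\beta$ the bound (3) becomes $\epsilon\ge\log\big(n(a\kappa/\beta-\delta)\big)$.

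### 6.3 Future Work

The utility function of Section 5.2 is artificial. It would be useful to know the exact single-graph trade-off for the utility functions used in practice, especially when several recommendations are made.

## APPENDIX

**Proof of Lemma 1**

Accuracy gives the first inequality below, and concentration gives the last:

$$a\,u^G_{\max}\ \le\ \sum_i u^G_ip^G_i\ \le\ p^G_{\max}\sum_i u^G_i\ \le\ p^G_{\max}\,\frac{\beta\,u^G_{\max}}{\kappa}.$$

Divide by $u^G_{\max}>0$. □

**Proof of Lemma 2**

Among the subgraphs of $G$ with nonzero utility vector, let $H$ have the fewest edges. Let $H'$ be $H$ with one edge deleted, or $H$ itself if it has no edges. All candidates have the same utility in $H'$, by minimality in the first case and by exchangeability in the second. By monotonicity they have the same probability, which is at most $1/n$. Privacy gives $p_i^H\le e^\epsilon p_i^{H'}\le e^\epsilon/n$ for every $i$. □

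This completes the proof of Theorem 1. (An input on which all scores tie also serves as the base case in the analysis of symmetric selection mechanisms in [7].)

**Proof of Lemma 3**

Write $d=d_{\max}$. Obtain $G_i$ from $G$ by deleting the edges at $i$, and $G_{ij}$ from $G_i$ by deleting the edges at $j$. Each step removes at most $d$ edges. Swapping $i$ and $j$ leaves $G_{ij}$ unchanged, so they have equal utility there, and hence equal probability. Applying privacy edge by edge,

$$p_i^G\ \le\ e^{2\epsilon d}\,p_i^{G_{ij}}\ =\ e^{2\epsilon d}\,p_j^{G_{ij}}\ \le\ e^{3\epsilon d}\,p_j^{G_i}.$$

Average over all $n$ candidates $j$, including $j=i$, and use $\sum_j p_j^{G_i}\le1$. □

**Proof of Theorem 3**

The axioms and monotonicity are immediate from Definition 4. When $u\neq0$, the candidates of utility $1$ receive total probability at least $1/2$. On every graph all probabilities lie in $[\frac1{2n},\frac1\beta]$, which gives privacy.

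For a graph of maximum degree $d$ with $u\ne0$, take a star on $d+1$ candidates and a matching on $\beta-d-1$ further candidates. If the latter number is odd, include $r$ in the matching. □

**Proof of Theorem 4**

The utility function is exchangeable by construction. Each $u_i^H$ lies in $[0,T]$ and changes by at most $1$ when one edge changes.

**CLAIM 1.** *If the component of $i$ in $H$ is a clique $K$ on $d+1$ candidates, then $u_i^H=0$.*

PROOF. Let $Q$ be a copy of $G$ in which $i$ is special, and suppose $Q$ lacks $k$ edges of $K$. Every candidate has degree $d$ in $Q$, so exactly $2k$ edges of $Q$ leave $K$. Thus $H$ and $Q$ differ in at least $3k$ edges.

If $i$ has no $Q$-neighbor in $K$, then $k\ge d$. Otherwise let $j$ be such a neighbor. Since $i$ lies in no triangle of $Q$, each of the other $d-1$ nodes of $K$ is non-adjacent in $Q$ to $i$ or to $j$. In both cases $k\ge d-1$, so $s_i^H\ge T$. □

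**CLAIM 2.** *Every vector $u^H$ has at most $2\beta$ nonzero entries.*

PROOF. If $u^H\ne0$, then $H$ differs from some copy $Q$ of $G$ in fewer than $T$ edges. These edges touch at most $2T$ of the clique components of $Q$, which together contain at most $2T(d+1)\le6d^2\le\beta$ nodes. The untouched cliques are components of $H$, so their nodes have utility $0$ by Claim 1. The only other candidates are the $\beta$ special nodes of $Q$. □

By Claim 2, the $\beta$ largest utilities carry at least half of the total, which is Axiom 2. Since $e^{\epsilon T}=n/\beta$, the claim also gives

$$z^H:=\sum_j w_j^H\ \le\ \frac{2\beta\cdot(n/\beta)+n}{6n}=\frac12 .$$

Hence $p^H$ is a probability vector. It is monotonic because $w_i^H$ increases with $u_i^H$.

On a copy of $G$, each of the $\beta$ special nodes has the maximum utility $T$ and probability at least $1/(6\beta)$. The algorithm is therefore $\frac16$-accurate there.

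Finally, let $H$ and $H'$ differ in one edge. Then $w_i^H\le e^\epsilon w_i^{H'}$ and $z^{H'}\le e^\epsilon z^H$. Using $z^H\le\frac12\le1-z^{H'}$, we get

$$1-z^H\ \le\ (1-z^{H'})+(e^\epsilon-1)z^H\ \le\ e^\epsilon(1-z^{H'}).$$

Each of the two terms of $p_i^H$ is thus at most $e^\epsilon$ times the corresponding term of $p_i^{H'}$, which proves privacy. □
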